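# Cellular covers with large kernels: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farjoun, Göbel, Segev and Shelah proved that in every infinite cardinality there is an abelian group with endomorphism ring $\mathbb Z$ which has cellular covers with kernels of all infinite cardinalities. Their proof rests on Shelah's theorem on large rigid groups. We give a short proof from first principles, including the required rigidity. The only set theory used is Zorn's lemma and elementary cardinal arithmetic.

## 1. Introduction

A group homomorphism $c\colon G\to M$ is a *cellular cover* if every homomorphism $G\to M$ equals $c\circ\psi$ for exactly one endomorphism $\psi$ of $G$. We prove the main theorem of [5], stated there as Theorem 1.

**Theorem.** *For every infinite cardinal $\lambda$ there is a torsion-free abelian group $M$ with $|M|=\lambda$ and $\operatorname{End}M=\mathbb Z$ that has the following property. For every infinite cardinal $\kappa$ there is a surjective cellular cover $c\colon G\to M$, with $G$ abelian, whose kernel $K$ satisfies $|K|=\kappa$ and $\operatorname{Hom}(K,M)=0$.*

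No relation between $\kappa$ and $\lambda$ is assumed.

### Previous work

The Theorem includes the existence of groups with endomorphism ring $\mathbb Z$ in every infinite cardinality, and this is its main difficulty. The proof in [5] imports large groups with only scalar endomorphisms from Shelah [10], and then adjusts and glues them in [5, 2.5–2.11].

Fuchs and Göbel [6], with a correction by Rodríguez and Strüngmann [9], constructed arbitrarily large covers of rank-one groups that are not rings. Their argument is short, but it too takes a large group with only scalar endomorphisms as input. Göbel, Rodríguez and Strüngmann [7] constructed arbitrarily large covers for a wide class of groups $M$, using a modification of Shelah's Black Box.

There are three main routes to the large rigid groups themselves.

* Shelah's construction [10], reworked by Corner [3], uses stationary sets and a further step for singular cardinals.
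* Black Box constructions such as [4] eliminate unwanted endomorphisms by a transfinite recursion inside a completion. They give cardinalities of the form $\mu^{\aleph_0}$.
* Przeździecki [8] embeds graphs into abelian groups by means of Corner's realization theorem, and then uses the rigid graphs of Vopěnka, Pultr and Hedrlín [12].

### What is new

The contribution is the proof, which simplifies both parts of the argument.

First, Shelah's theorem is replaced by Proposition 2, a statement of linear algebra proved in about a page. Each basis vector carries a guess about its own image. One countable colouring then forces every basis vector with a correct guess to be an eigenvector. This needs no stationary sets, completions, realization theorems or rigid graphs. I have not found this argument in the literature.

Second, $M$ and $G$ are each defined by one formula, and a single lemma on divisibility controls both.

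Several ingredients are known, and all are proved below. Lemma 1 is due to de Bruijn and Erdős [1]. A sequence that records the values of a map on its own initial segments is the basic idea of Shelah's Black Box [11]. Encoding operators by subgroups, and marking subgroups by primes, are classical devices (see [2]). Making the kernel divisible by one prime and attaching it along a rank-one subgroup comes from [5].

## 2. Operators that commute only with scalars

**Lemma 1.** *Let $X$ be a set, and let $S(x)\subseteq X$ be finite for each $x\in X$. There is a colouring $\chi\colon X\to\mathbb N$ such that $\chi(y)\ne\chi(x)$ whenever $y\in S(x)\setminus\{x\}$.*

*Proof.* Call $Y\subseteq X$ *closed* if $S(y)\subseteq Y$ for all $y\in Y$. Order the valid colourings of closed subsets by extension. By Zorn's lemma there is a maximal one; let $Y$ be its domain.

Suppose $x\notin Y$. The smallest closed set $Z$ containing $x$ is countable, so we can list $Z\setminus Y$ without repetition as $z_0,z_1,\dots$. Give each $z_i$ in turn a colour not used on the finite set $\{z_0,\dots,z_{i-1}\}\cup(S(z_i)\cap Y)$. Since $Y$ is closed, this is a valid colouring of the closed set $Y\cup Z$, contrary to maximality. ∎

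Write $\mathbb Z^{(X)}\subseteq\mathbb Q^{(X)}$ for the free abelian group and the rational vector space with basis $(e_x)_{x\in X}$. Call a family of linear operators on $\mathbb Q^{(X)}$ *rigid* if it is countable, its members map $\mathbb Z^{(X)}$ into itself, and every linear operator on $\mathbb Q^{(X)}$ commuting with all its members is a scalar.

**Proposition 2.** *For every nonempty set $X$ there is a rigid family on $V=\mathbb Q^{(X)}$.*

*Proof.* We use induction on $\kappa=|X|$. If $X$ is finite, take the matrix units.

Let $\kappa$ be infinite. In each of the two cases below we define maps $r_n\colon X\to X$ $(n\ge0)$ such that $x\ne y$ implies $r_n(x)\ne r_n(y)$ for all large $n$. Define operators $R_n$ by $R_ne_x=e_{r_n(x)}$. Any vector has finite support, and $r_n$ is injective on that support for large $n$. Therefore

$$\bigcap_n\ker R_n=0. \tag{1}$$

**Case 1: $\kappa^{\aleph_0}=\kappa$.** Here $|V^{\mathbb N}|=\kappa$, so we can fix a bijection $x\mapsto(x_0,x_1,\dots)$ from $X$ onto $V^{\mathbb N}$. Let $r_n(x)$ be the element of $X$ corresponding to $(x_0,\dots,x_n,0,0,\dots)$.

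By (1), for each $x\in X$ there is at most one $w\in V$ such that

$$R_nw=x_{n+1}\qquad\text{for all }n\ge0. \tag{2}$$

This $w$ is the guess carried by $x$. Let $S(x)$ be its support, or the empty set if there is no such $w$. Choose $\chi$ by Lemma 1, and let $P_k$ be the coordinate projection onto the span of $\{e_x:\chi(x)=k\}$. Finally, define an operator $T$ by

$$Te_x=\begin{cases}x_0&\text{if }x_0\in\mathbb Z^{(X)},\\ 0&\text{otherwise.}\end{cases}$$

We claim that $T$, the $R_n$ and the $P_k$ form a rigid family.

Let $\varphi$ commute with all of them, and let $v\in\mathbb Z^{(X)}$. Since $r_n(x)$ depends only on $x_0,\dots,x_n$, the recursion

$$x_0=v,\qquad x_{n+1}=\varphi e_{r_n(x)}$$

defines an element $x\in X$. For every $n$ we have $R_n\varphi e_x=\varphi R_ne_x=x_{n+1}$. Thus $w=\varphi e_x$ satisfies (2), and its support is $S(x)$.

Since $\varphi$ commutes with $P_{\chi(x)}$, every element of this support has colour $\chi(x)$. The choice of $\chi$ now gives $S(x)\subseteq\{x\}$, so $\varphi e_x=ae_x$ for some $a\in\mathbb Q$. Applying $T$ gives $\varphi v=av$.

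Hence $\varphi v\in\mathbb Qv$ for every $v\in\mathbb Z^{(X)}$. Taking $v=e_y$, $e_z$ and $e_y+e_z$ shows that $\varphi$ is a scalar.

**Case 2: $\kappa^{\aleph_0}>\kappa$.** Take $X=\kappa$, viewed as a set of ordinals. There is an injection $X\to\prod_{n\ge0}Y_n$ with $|Y_n|<\kappa$ for every $n$:

* If $\kappa=\sup_n\alpha_n$ for some ordinals $\alpha_n<\kappa$, take $Y_n=\alpha_n+1$ and send $x$ to $(\min(x,\alpha_n))_n$.
* Otherwise every sequence in $\kappa$ is bounded, so $\kappa^{\mathbb N}=\bigcup_{\alpha<\kappa}\alpha^{\mathbb N}$. This set has more than $\kappa$ elements, and hence so does some $\alpha^{\mathbb N}$. Take $Y_n=\alpha$ for all $n$.

Fix such an injection. Let $r_n(x)$ be the least element of $X$ whose image agrees with that of $x$ in coordinates $0,\dots,n$. The set $X_n=r_n(X)$ contains $0$, and

$$|X_n|\le|Y_0\times\dots\times Y_n|<\kappa.$$

By induction there is a rigid family on $V_n=\mathbb Q^{(X_n)}$. Add the identity of $V_n$ to it, and extend its members to $V$ by zero on the remaining basis vectors. We claim that all these operators, for all $n$, together with the $R_n$, form a rigid family.

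If $\varphi$ commutes with them, it preserves each $V_n$ and acts on it as a scalar. These scalars have a common value $a$, because $e_0\in V_n$ for all $n$. Since $R_nV=V_n$, we get $R_n(\varphi-a)=(\varphi-a)R_n=0$ for all $n$. By (1), $\varphi=a$. ∎

## 3. From operators to groups

We regard a torsion-free abelian group $A$ as a subgroup of $\mathbb QA=\mathbb Q\otimes A$.

**Corollary 3.** *Every free abelian group $F$ of infinite rank has proper direct summands $F_0,F_1,\dots$ such that $F=F_0\oplus F_1$ and every linear operator on $\mathbb QF$ preserving all the $\mathbb QF_n$ is a scalar.*

*Proof.* Write $F=B\oplus B$ with $B=\mathbb Z^{(X)}$. Take $F_0=B\oplus0$, $F_1=0\oplus B$, the diagonal, and the graphs $\{(b,Tb):b\in B\}$ of the members $T$ of a rigid family. The diagonal and the graphs are complements of $F_1$.

An operator preserving the spans of the first three summands has the form $\varphi\oplus\varphi$. It preserves the span of the graph of $T$ exactly when $\varphi T=T\varphi$. ∎

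**Lemma 4.** *Let $L$ be a free abelian group. For each prime $p$ let $L_p$ be a direct summand of $L$, possibly zero, and suppose that $\sum_pL_p=L$. Put $A=\sum_p\mathbb Z[1/p]L_p\subseteq\mathbb QL$. Then*

$$L_p\subseteq\bigcap_kp^kA\subseteq\mathbb QL_p\qquad\text{for every prime }p. \tag{3}$$

*Consequently, every endomorphism of $A$ extends to a linear operator on $\mathbb QL$ preserving every $\mathbb QL_p$.*

*Proof.* The first inclusion is clear. For the second, let $\pi$ be a projection of $L$ with kernel $L_p$, extended linearly to $\mathbb QL$. In a basis of $L$, the coordinates of elements of $\pi A$ have denominators prime to $p$. So $\bigcap_kp^k\pi A=0$, and therefore $\bigcap_kp^kA\subseteq\ker\pi=\mathbb QL_p$.

An endomorphism of $A$ extends to $\mathbb QA=\mathbb QL$. It preserves $\bigcap_kp^kA$, which spans $\mathbb QL_p$ by (3). ∎

## 4. Proof of the Theorem

Fix distinct primes $2,3,p_0,q_0,p_1,q_1,\dots$. Let $F$ be free abelian of rank $\lambda$, with summands $F_n$ as in Corollary 3, and let $f$ be a basis element of $F$. Define

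$$M=\mathbb Z[1/3]f+\sum_n\mathbb Z[1/p_n]F_n.$$

Since $F\subseteq M\subseteq\mathbb QF$, the group $M$ is torsion-free of cardinality $\lambda$.

Now let $\kappa$ be any infinite cardinal. Let $E$ be free abelian of rank $\kappa$, with summands $E_n$ as in Corollary 3, and let $e$ be a basis element of $E$. Inside $\mathbb QE\oplus\mathbb QF$ define

$$G=\mathbb Z[1/2]E+\sum_n\mathbb Z[1/q_n]E_n+\mathbb Z[1/3](e+f)+\sum_n\mathbb Z[1/p_n]F_n.$$

The projection onto $\mathbb QF$ restricts to a surjection $c\colon G\to M$. Its kernel $K$ satisfies $\mathbb Z[1/2]E\subseteq K\subseteq\mathbb QE$, so $|K|=\kappa$.

Lemma 4 applies to $M$ with $L=F$, and to $G$ with $L=E\oplus F$. In each case we take $L_p=0$ for the primes absent from the defining formula.

**(a) $\operatorname{End}M=\mathbb Z$.** By Lemma 4 and Corollary 3, $\operatorname{End}M$ is a subring of $\mathbb Q$. If it were larger than $\mathbb Z$, it would contain $1/p$ for some prime $p$. Then (3) would give $M=\bigcap_kp^kM\subseteq\mathbb QL_p$. This is impossible, because every $L_p$ used for $M$ is a proper direct summand of $F$.

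**(b) $\operatorname{Hom}(K,M)=0$.** The prime $2$ is absent from the formula for $M$, so $\bigcap_k2^kM=0$ by (3). Hence every homomorphism $K\to M$ vanishes on the $2$-divisible group $\mathbb Z[1/2]E$. Since $K/E$ is torsion and $M$ is torsion-free, it vanishes on $K$.

**(c) Every endomorphism of $G$ is a rational scalar.** By Lemma 4, its linear extension preserves all the $\mathbb QE_n$ and $\mathbb QF_n$. It therefore preserves $\mathbb QE$ and $\mathbb QF$, and by Corollary 3 it acts on each as a scalar. It also preserves the line $\mathbb Q(e+f)$, so the two scalars are equal.

**(d) $c$ is a cellular cover.** Let $h\colon G\to M$ be a homomorphism. By (b), it factors through $c$. By (a), it follows that $h=mc$ for an integer $m$. Thus $h=c\circ\psi$, where $\psi$ is multiplication by $m$ on $G$.

By (c), any lift of $h$ is a rational scalar $a$ with $ac=mc$. Since $c\ne0$, this forces $a=m$. So the lift is unique, and the Theorem is proved. ∎
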